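# An optimal Markov theorem for virtual and welded braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamada's Markov theorem for virtual braids uses conjugation and five further moves: three stabilizations and two exchange moves. We show that the right exchange move is redundant, and we determine exactly which sets of stabilizations and exchange moves give a Markov theorem. We then prove a Markov theorem with three stabilization rules and no exchange move, and show that no two rules suffice. For welded braids the optimal number is two: negative stabilization is redundant. Finally, we disprove the conjecture of Kauffman and Lambropoulou that real conjugation is not generated by virtual $L$-moves.

## 1. Introduction

### The moves

The virtual braid group $VB_n$ has generators $\sigma_i,\tau_i$ for $1\le i<n$. The $\sigma_i$ satisfy the braid relations, the $\tau_i$ satisfy the relations of the symmetric group $S_n\subset VB_n$, and
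$$\sigma_i\tau_j=\tau_j\sigma_i\quad(|i-j|>1),\qquad \sigma_i\tau_{i+1}\tau_i=\tau_{i+1}\tau_i\sigma_{i+1}.$$
The welded braid group $WB_n$ is the quotient by $\tau_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\tau_{i+1}$. We regard a braid in $VB_n$ as a braid in $VB_{n+1}$ by adding a strand on the right. Adding a strand on the left is denoted by $\operatorname{sh}$.

For $\beta,\beta_1,\beta_2\in VB_n$ consider the following seven moves. All right-hand sides lie in $VB_{n+1}$.
$$\begin{aligned}
\mathsf V&:\quad \beta\leftrightarrow\beta\tau_n,\\
\mathsf R^{\pm}&:\quad \beta\leftrightarrow\beta\sigma_n^{\pm1},\\
\mathsf L^{\pm}&:\quad \beta\leftrightarrow\operatorname{sh}(\beta)\sigma_1^{\pm1},\\
\mathsf E_R&:\quad \beta_1\sigma_n^{-1}\beta_2\sigma_n\leftrightarrow\beta_1\tau_n\beta_2\tau_n,\\
\mathsf E_L&:\quad \operatorname{sh}(\beta_1)\sigma_1^{-1}\operatorname{sh}(\beta_2)\sigma_1\leftrightarrow\operatorname{sh}(\beta_1)\tau_1\operatorname{sh}(\beta_2)\tau_1.
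\end{aligned}$$
These are the virtual, right and left stabilizations, and the right and left virtual exchange moves.

More generally, fix $k\ge1$, $l\ge0$ and $w\in VB_{k+l}$. The associated *stabilization rule* of *width* $k$ is the move
$$\beta\ \leftrightarrow\ \beta\,\operatorname{sh}^{n-k}(w)\in VB_{n+l}\qquad(\beta\in VB_n,\ n\ge k).$$
Thus $\mathsf V$ and $\mathsf R^\pm$ are rules of width one.

A set of moves is *complete* if, together with conjugation, it generates exactly the relation "the closures are equivalent oriented virtual links". Completeness for welded braids and links is defined in the same way.

### Known results

**Theorem (Kamada [Ka, Theorems 3.2 and 7.2]).** *The set $\{\mathsf V,\mathsf R^+,\mathsf R^-,\mathsf E_R,\mathsf E_L\}$ is complete for virtual braids. The set $\{\mathsf V,\mathsf R^+,\mathsf R^-\}$ is complete for welded braids.*

Kamada also showed that, for virtual braids, conjugation and $\mathsf V,\mathsf R^\pm$ imply none of $\mathsf E_R,\mathsf E_L,\mathsf L^\pm$.

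Kauffman and Lambropoulou [KL, Theorem 3] obtained a complete set of five stabilization rules. They replaced the exchange moves by right and left *threading*, the rules of width two given by the words
$$\sigma_2^{-1}\tau_1\sigma_2\qquad\text{and}\qquad\tau_2\tau_1\sigma_1\tau_2\sigma_1^{-1}\tau_1\tau_2 .$$
They also proved a Markov theorem in terms of $L_v$-moves and real conjugation, that is, conjugation by the $\sigma_i$ [KL, Theorem 2]. They conjectured that real conjugation cannot be generated by the $L_v$-moves, in contrast with the classical case [LR].

To my knowledge these lists have not been shortened, and later extensions such as [CDPS] and [Da] retain them. For *twisted* virtual braids, which have additional generators, one exchange move is known to suffice [NPK].

### New results

**Theorem A.** *A subset $\mathcal S$ of $\{\mathsf V,\mathsf R^\pm,\mathsf L^\pm,\mathsf E_R,\mathsf E_L\}$ is complete if and only if all of the following hold:*

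- *(a) $\mathsf V\in\mathcal S$;*
- *(b) $\mathcal S$ meets both $\{\mathsf R^+,\mathsf L^-\}$ and $\{\mathsf R^-,\mathsf L^+\}$;*
- *(c) $\mathcal S$ meets $\{\mathsf E_R,\mathsf E_L\}$;*
- *(d) $\mathcal S$ meets both $\{\mathsf R^+,\mathsf R^-,\mathsf E_R\}$ and $\{\mathsf L^+,\mathsf L^-,\mathsf E_L\}$.*

*In particular, $\{\mathsf V,\mathsf R^+,\mathsf R^-,\mathsf E_L\}$ is complete, and it is the only complete proper subset of Kamada's list.*

By Lemma 2 below, right threading can likewise be deleted from the list of Kauffman and Lambropoulou.

With one new rule, the number of moves drops to three. For $\beta\in VB_n$ with $n\ge 2$, put
$$\mathsf M:\quad \beta\ \leftrightarrow\ \beta\,\tau_n\tau_{n-1}\sigma_{n-1}\tau_n\sigma_{n-1}^{-1}\tau_{n-1}\tau_n\,\sigma_{n+1}^{-1}\in VB_{n+2}.$$
This is a stabilization rule of width two.

**Theorem B.**

1. *The set $\{\mathsf V,\mathsf R^+,\mathsf M\}$ is complete.*
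2. *No set of at most two stabilization rules, of any widths, is complete, even if $\mathsf E_R$ and $\mathsf E_L$ are added to it.*
3. *No set of stabilization rules of width one is complete.*

So part 1 is optimal both in the number of rules and in their maximal width.

**Theorem C.** *For welded braids, each of $\{\mathsf V,\mathsf R^+\}$ and $\{\mathsf V,\mathsf R^-\}$ is complete. No single stabilization rule is complete.*

**Theorem D.** *Real conjugation is a consequence of the braid group relations and right virtual $L_v$-moves. Hence it can be deleted from [KL, Theorem 2], and the conjecture of Kauffman and Lambropoulou is false.*

Beyond standard facts about virtual diagrams, the proofs use only Kamada's theorem and, for Theorem D, two lemmas of [KL] stated in Section 7.

## 2. From braids to Gauss codes

Words are read from left to right and strands run downwards. The crossing $\sigma_i$ is positive, and the strand entering it at position $i+1$ passes over. In $\sigma_i^{-1}$ the strand entering at position $i$ passes over.

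The *Gauss code* of a diagram consists of one cyclic word for each component, possibly empty, and a sign $\varepsilon(x)$ for each real crossing $x$. **The over-passage of a crossing $x$ is written $X$, and its under-passage is written $x$.** Virtual crossings are not recorded. The code of a braid word is the code of its closure.

The mixed relations give the standard identity
$$\sigma_i\pi=\pi\sigma_j$$
whenever $\pi\in S_n$ carries the positions $i,i+1$ to $j,j+1$ respectively.

A *cut* is a replacement
$$\alpha\beta\ \to\ \alpha\,(i\ \ n{+}1)\,\beta\qquad(\alpha,\beta\in VB_n,\ i\le n),$$
where $(i\ \ n{+}1)\in S_{n+1}$ is a transposition. A cut preserves the code. It follows from conjugation and $\mathsf V$, because $(i\ \ n{+}1)$ is conjugate to $\tau_n$ by an element of $S_n$.

Put $p=(i\ \ n{+}1)(i{+}1\ \ n{+}2)$. Since $\sigma_{n+1}$ commutes with $VB_n$, two cuts give
$$\alpha\sigma_i^{\varepsilon}\beta\ \to\ \alpha\sigma_i^{\varepsilon}p\beta=\alpha p\,\sigma_{n+1}^{\varepsilon}\beta=\alpha p\beta\,\sigma_{n+1}^{\varepsilon}.\tag{1}$$

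The next lemma is essentially [Ka, Lemma 5.2]. We include a proof because it matters that no real stabilization is used.

**Lemma 1.** *(i) Braid words with the same code are related by group relations, conjugation and $\mathsf V$.*

*(ii) Suppose $k$ distinct points are marked between the letters of a code. Then it is the code of a braid word in which the marked points are the bottom ends of the last $k$ positions, in any prescribed order. The same holds with the first $k$ positions.*

*Proof.* (i) Number the real crossings of the code $1,\dots,m$. Apply (1) to them in this order, and then conjugate by a permutation. This gives a word with the same code, of the form
$$\pi\,\sigma_1^{\varepsilon_1}\sigma_3^{\varepsilon_2}\cdots\sigma_{2m-1}^{\varepsilon_m},\qquad \pi\in S_N.\tag{2}$$

Suppose $\pi$ moves a position $j>2m$. After conjugating by $(j\ N)$ we may assume $j=N$. Then $\pi=\pi'\,(i\ N)$ with $\pi'\in S_{N-1}$ and $i<N$, and we can undo a cut. Repeating this, we may assume that $\pi$ fixes every $j>2m$.

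Now $N-2m$ is the number of empty words in the code, and $\pi$ sends the exit position of each passage to the entry position of the next passage. So (2) is determined by the code.

(ii) Build a word (2) from the code by the same prescription. Give each marked point its own position $j>2m$, and treat it as a passage entering and leaving at $j$. Give a fixed position to each component with no letters and no marks. Finally, conjugate by a permutation. ∎

Let $\sim$ be an equivalence relation on $\bigsqcup_n VB_n$ that contains conjugation and $\mathsf V$. By Lemma 1 we may regard $\sim$ as a relation on codes. A move *holds* if it always relates $\sim$-equivalent objects.

Let $T_1,\dots,T_k$ be words that together contain the two letters of each of some new crossings. The *insertion* $[T_1|\cdots|T_k]$ inserts these words at any $k$ distinct points of a code. Several of the points may lie between the same two consecutive letters.

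**In Sections 2 and 3, the crossings $a,y$ are positive and the crossings $b,c,x$ are negative.**

**Lemma 2.** *Each move in the table changes the code by the corresponding insertion or its inverse. The move holds if and only if the insertion holds.*

| Move | Insertion |
|---|---|
| $\mathsf R^+$ | $[aA]$ |
| $\mathsf R^-$ | $[Cc]$ |
| $\mathsf L^+$ | $[Aa]$ |
| $\mathsf L^-$ | $[cC]$ |
| $\mathsf E_R$, or right threading | $[XY\mid yx]$ |
| $\mathsf E_L$, or left threading | $[AB\mid ba]$ |
| $\mathsf M$ | $[AB\mid bCca]$ |

*Proof.* Let $w\in VB_{k+l}$ and close its last $l$ positions. Suppose that no closed component results, and that for each $i\le k$ the strand starting at position $i$ ends at position $i$ and reads $T_i$. Then the rule of $w$ performs the insertion $[T_1|\cdots|T_k]$. By Lemma 1(ii), it realizes every instance of this insertion.

Following the strands gives the entries for $\mathsf R^\pm$, for the threadings and for $\mathsf M$. The same argument at position 1 treats $\mathsf L^\pm$.

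In $\mathsf E_R$, call the displayed crossings $x,y$, in this order. The two arcs at position $n+1$ of the closed braid join $X$ to $Y$ and $y$ to $x$. So the move deletes $[XY|yx]$. Conversely, take $\beta_2=\tau_{n-1}$. The right-hand side then has the code of $\beta_1$, and the left-hand side is its right threading. So every instance is realized.

In $\mathsf E_L$, call the displayed crossings $b,a$, in this order. The two arcs at position 1 join $b$ to $a$ and $A$ to $B$. So the move deletes $[AB|ba]$. Conversely, taking $\beta_2=\tau_1$ inserts $ba$ and $AB$ at the bottom of positions 1 and 2 of $\beta_1$. By Lemma 1(ii), every instance is realized. ∎

We use two symmetries.

- The *flip* $\sigma_i\mapsto\sigma_{n-i}$, $\tau_i\mapsto\tau_{n-i}$ interchanges $\mathsf R^\pm$ with $\mathsf L^\pm$, and $\mathsf E_R$ with $\mathsf E_L$. It turns $\mathsf V$ into a move that preserves the code. By Lemma 1, it therefore preserves the relation generated by conjugation and $\mathsf V$.
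- The *mirror* $\sigma_i\mapsto\sigma_i^{-1}$, $\tau_i\mapsto\tau_i$ preserves $\mathsf V$. It interchanges $\mathsf R^+$ with $\mathsf R^-$, and $\mathsf L^+$ with $\mathsf L^-$. On codes it changes all signs and swaps upper and lower case, so it preserves each of the two exchange insertions.

## 3. Completeness

Throughout this section, $\sim$ contains conjugation and $\mathsf V$.

The first lemma is the familiar fact that a threaded real curl can be removed by a braid relation and a destabilization; see [KL, §2.2] and [Po].

**Lemma 3.** *If $\mathsf R^+$ holds, then so does the insertion $\mathsf T=[XY\mid ayxA]$.*

*Proof.* Close the third position of $\sigma_2^{-1}\sigma_1\sigma_2$, and call its crossings $x,a,y$. The first strand reads $ayxA$ and the second reads $XY$. The corresponding rule holds, since
$$\beta\sigma_n^{-1}\sigma_{n-1}\sigma_n=\beta\sigma_{n-1}\sigma_n\sigma_{n-1}^{-1}\sim(\sigma_{n-1}^{-1}\beta\sigma_{n-1})\sigma_n\sim\beta .$$
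As in Lemma 2, the insertion holds. ∎

The key step is that a left exchange move can create the crossing $a$ needed for Lemma 3. Below, a pair of words stands for two disjoint segments of a code, the rest of which is unchanged.

**Lemma 4.** *If $\mathsf R^{\pm}$ and $\mathsf E_L$ hold, for one choice of sign, then $\mathsf E_R$ and $\mathsf L^{\mp}$ hold. If $\mathsf L^{\pm}$ and $\mathsf E_R$ hold, for one choice of sign, then $\mathsf E_L$ and $\mathsf R^{\mp}$ hold.*

*Proof.* By the two symmetries we may assume that $\mathsf R^+$ and $\mathsf E_L$ hold. Then
$$(XY,\ yx)\ \overset{\mathsf E_L}{\sim}\ (XY,\ ba\,yx\,AB)\ \overset{\mathsf T}{\sim}\ (\varnothing,\ bB)\ \overset{\mathsf R^+}{\sim}\ (\varnothing,\ b\,aA\,B)\ \overset{\mathsf E_L}{\sim}\ (\varnothing,\varnothing).$$
The whole chain is $\mathsf E_R$. Its last two steps, which are the Whitney trick, give $\mathsf L^-$. ∎

*Remark.* This chain derives one antiparallel Reidemeister II move from the other. It uses a braid-like III move of mixed signs, so it is compatible with [Po, Theorem 1.2], which concerns sets of at most five planar moves whose only III move is the positive one. The chain can be drawn in the plane, however, and appears to conflict with the extension of that theorem stated in the preprint [II, Theorem 3.6]. Neither result is used here.

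**Proof of Theorem A, sufficiency.** All seven moves preserve the link type. Assume (a)–(d). By (c) and the flip we may assume $\mathsf E_L\in\mathcal S$. By (d), $\mathcal S$ contains $\mathsf E_R$, $\mathsf R^+$ or $\mathsf R^-$. In each case $\mathsf E_R$ holds, by Lemma 4.

Now both exchange moves hold, so (b) and Lemma 4 give $\mathsf R^+$ and $\mathsf R^-$. Kamada's theorem completes the proof. ∎

**Proof of Theorem B(1).** The insertion $\mathsf M$ is a Reidemeister II move followed by a Reidemeister I move, so it preserves the link type. Assume that $\mathsf R^+$ and $\mathsf M$ hold. We derive Kamada's other three moves.

*The move $\mathsf E_R$.* We have
$$(XY,\ yx)\overset{\mathsf M}{\sim}(XY,\ bCca\,yx\,AB)\overset{\mathsf T}{\sim}(\varnothing,\ bCcB)\overset{\mathsf R^+}{\sim}(\varnothing,\ bCc\,aA\,B)\overset{\mathsf M}{\sim}(\varnothing,\varnothing).$$

*The move $\mathsf R^-$.* Given a subword $Cc$, choose any point outside it as the first segment. The insertions $[XA|ax]$ and $[BY|yb]$ are both of type $\mathsf E_R$. Hence
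$$(\varnothing,\ Cc)\overset{\mathsf E_R}{\sim}(XA,\ Cc\,ax)\overset{\mathsf E_R}{\sim}(X\,AB\,Y,\ y\,bCca\,x)\overset{\mathsf M}{\sim}(XY,\ yx)\overset{\mathsf E_R}{\sim}(\varnothing,\varnothing).$$

*The move $\mathsf E_L$.* Apply $\mathsf M$ and delete $Cc$ by $\mathsf R^-$.

Kamada's theorem completes the proof. ∎

## 4. Three invariants

The invariants of this section adapt standard tools: crossing indices [He], Seifert circles [AF, Po], and the parity projection to diagrams with an Alexander numbering [Ma, BGHNW]. From now on, the name of a crossing does not determine its sign, except within the insertions of Lemma 2.

The defining relations of $VB_n$ and conjugation change a code only by the following moves and their inverses:

- $\Omega_2$: the insertion $[XY|xy]$, where $x$ and $y$ have opposite signs;
- $\Omega_3$: the replacement of three segments $(XY,\ xZ,\ yz)$ by $(YX,\ Zx,\ zy)$, where $x,y,z$ are positive.

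We consider codes with two ordered components $K_1,K_2$, and carry the order along any sequence of moves. A crossing is *mixed* if it involves both components, and a *self-crossing* otherwise.

For a mixed crossing $d$, put $\kappa(d)=\varepsilon(d)$ if $K_1$ passes over, and $\kappa(d)=-\varepsilon(d)$ otherwise. Both letters of $d$ have *weight* $\kappa(d)$. The weight of a path is the sum of the weights of the mixed letters on it.

The number $\nu=\sum_d\kappa(d)$ is the difference of the two virtual linking numbers, so it is an invariant of the ordered link. When $\nu\neq0$ we always order the components so that $\nu>0$.

*Smoothing* a self-crossing reconnects the code so that a path arriving at either of its letters leaves from the other.

**Lemma 5.** *Suppose exactly two segments of an $\Omega_3$ move lie on one component, and smooth their common crossing. Each of the two resulting paths has the same endpoints and the same weight before and after the move.*

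*Proof.* In both diagrams, each path enters along one of the two segments and leaves along the other.

If the common crossing is $x$ or $z$, the two mixed crossings have equal weights, and each path carries exactly one mixed letter. If it is $y$, they have opposite weights, and one path carries both mixed letters while the other carries none. ∎

### 4.1. The invariant $\rho$

For a self-crossing $x$ of either component, let $I(x)$ be the weight of the oriented arc from $X$ to $x$. Put
$$\rho=\sum_{x\text{ a self-crossing}}\varepsilon(x)I(x).$$

**Lemma 6.** *The number $\rho$ is unchanged by $\Omega_2$, $\Omega_3$, $\mathsf E_R$, $\mathsf E_L$, $\mathsf R^-$ and $\mathsf L^+$. The insertions $\mathsf R^+$ and $\mathsf L^-$ change it by $\nu$ and $-\nu$ respectively. Every code of the trivial two-component link has $\rho=0$.*

*Proof.* Each move preserves the weight of each affected segment. So $I$ is unchanged on crossings not involved in the move.

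If $\Omega_2$ or an exchange move creates two self-crossings, they have opposite signs and equal $I$.

In $\Omega_3$, if all three segments lie on one component, no mixed letter is involved and no value of $I$ changes. Otherwise there is just one self-crossing in the move. Its value of $I$ is the weight of one of the two circles obtained by smoothing it, and Lemma 5 applies.

A curl $Xx$ has $I(x)=0$, and a curl $xX$ has $I(x)=\nu$.

For the trivial link $\nu=0$, so all of Kamada's moves preserve $\rho$. His theorem then gives the last assertion. ∎

### 4.2. The invariant $q$

Smooth all self-crossings of $K_1$. Let $q$ be the sum of the squares of the weights of the resulting circles.

**Lemma 7.** *The number $q$ is unchanged by $\Omega_2$, by $\Omega_3$, and by every insertion $[T_1]$ of a single word. It is not a link invariant.*

*Proof.* Moves lying entirely on $K_2$ have no effect. If an $\Omega_2$ or $\Omega_3$ move lies entirely on $K_1$, both of its sides smooth to the trivial braid and contain no mixed letters.

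A mixed $\Omega_2$ move adds to $K_1$ two adjacent letters of opposite weights. An $\Omega_3$ move with one segment on $K_1$ swaps two adjacent mixed letters. For two segments on $K_1$, use Lemma 5.

An inserted word $T_1$ contains no mixed letters. It smooths to one arc and some circles of weight zero.

For the last assertion, take $K_1=D_1D_2$ and $K_2=d_1d_2$, with both crossings positive. Here $q=4$. An $\mathsf E_R$ insertion gives $K_1=D_1\,XY\,D_2\,yx$. The circles now have weights $1,0,1$, so $q=2$. ∎

### 4.3. The invariant $\mu$

Assume $\nu=1$. This invariant uses only the cyclic word $K_1$, with the signs of its self-crossings and the weights of its mixed letters.

A *height function* $h$ on $K_1$ is integer valued and locally constant, except at the letters of self-crossings $x$. It jumps by $\varepsilon(x)$ at $x$ and by $-\varepsilon(x)$ at $X$. The jumps sum to zero, so $h$ exists and is unique up to an additive constant. Put
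$$\operatorname{ind}(x)=h(\text{just before }x)-h(\text{just after }X).$$
If $\operatorname{ind}(x)=0$, then $h$ has no jump along either of the two paths obtained by smoothing $x$.

Let $\Pi$ delete simultaneously all self-crossings of $K_1$ of nonzero index. Iterate $\Pi$, recomputing the indices each time, until all indices vanish. On the resulting word put
$$\mu=\min h-\sum_{d\text{ mixed}}\kappa(d)\,h(d),\tag{3}$$
where $h(d)$ is the height of the letter of $d$ on $K_1$. Since $\nu=1$, this is independent of the additive constant.

**Lemma 8.** *The number $\mu$ is unchanged by $\Omega_2$, $\Omega_3$, $\mathsf R^+$, $\mathsf R^-$ and $\mathsf E_R$. It is not a link invariant.*

*Proof.* In each of these moves, every affected segment has the same total jump before and after. So we may take the two height functions to agree outside the segments. In particular, crossings not involved in the move keep their indices.

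For moves lying entirely on $K_1$, let $u,v,t$ be the heights at which the first, second and third segments begin. Direct calculation gives the following table, in which $\varepsilon=\varepsilon(x)$.

| Move | Indices of the crossings involved | Heights in the middle of the segments |
|---|---|---|
| $\mathsf R^\pm$ | $0$ | $u+1$ |
| $\mathsf E_R$ | both $v-u$ | $u+1,\ v+1$ |
| $\Omega_2$ | both $v-u+\varepsilon$ | $u-\varepsilon,\ v+\varepsilon$ |
| $\Omega_3$, either side | $\operatorname{ind}x=v-u+1$, $\operatorname{ind}z=t-v+1$, $\operatorname{ind}y=t-u+2$ | $u-1,\ v\pm1,\ t+1$ |

*Step 1: if two words differ by one of the moves, their images under $\Pi$ are equal or differ by the same move.*

A curl survives $\Pi$. The two self-crossings of an $\mathsf E_R$ or $\Omega_2$ move survive or disappear together.

For $\Omega_3$ on $K_1$ we have $\operatorname{ind}y=\operatorname{ind}x+\operatorname{ind}z$. So either all three crossings survive, or at most one does. In the latter case the two images are equal.

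For $\Omega_3$ with exactly two segments on $K_1$, the self-crossing has the same index on both sides. If it is deleted, the two images are equal. The remaining moves involve no self-crossing of $K_1$ and are unaffected by $\Pi$.

By iterating Step 1, we may assume that all indices vanish in both words.

*Step 2: $\min h$ is unchanged.* The heights at the ends of the segments occur in both words. So it suffices to check that every middle height is at least one of these.

This is clear for $\mathsf R^\pm$ and $\mathsf E_R$. For $\Omega_2$, vanishing of the index makes the middle heights $v$ and $u$. For $\Omega_3$ it gives $v=u-1$ and $t=u-2$, so all middle heights belong to $\{u,v,t\}$. In a move involving mixed crossings, each segment has at most one jump, so no other heights occur.

*Step 3: the sum in (3) is unchanged.* Only moves involving mixed letters matter.

A mixed $\Omega_2$ or $\mathsf E_R$ move adds two letters of equal height and opposite weights. An $\Omega_3$ move with one segment on $K_1$ swaps two letters of equal height. For an $\Omega_3$ move with two segments on $K_1$, the function $h$ is constant on each of the two smoothed paths, so Lemma 5 applies. This proves invariance.

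Finally, let $H$ be the virtual Hopf link, the closure of $\sigma_1\tau_1\in VB_2$. Its code is $K_1=D$, $K_2=d$ with $d$ positive, and $\mu=0$. An $\mathsf L^+$ insertion gives $K_1=DAa$ with $a$ positive, and then $\mu=-1$. ∎

## 5. Optimality

Let $e(\beta)$ denote the total exponent of the generators $\sigma_i$ in $\beta$.

**Proof of Theorem A, necessity.**

(a) The parity of the number of letters $\tau_i$ is well defined on $VB_n$. It is preserved by conjugation and by every move except $\mathsf V$, which changes it.

(b) Consider braids with closure $H$, so that $\nu=1$. If $\mathcal S$ misses $\{\mathsf R^+,\mathsf L^-\}$, then by Lemma 6 it preserves $\rho$, whereas $\mathsf R^+$ changes $\rho$. If $\mathcal S$ misses $\{\mathsf R^-,\mathsf L^+\}$, then it preserves $e-\rho$, whereas $\mathsf R^-$ changes $e-\rho$.

(c) If $\mathcal S$ contains no exchange move, it preserves $q$. By Lemma 7 it is not complete.

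(d) If $\mathcal S$ misses $\{\mathsf L^\pm,\mathsf E_L\}$, it preserves $\mu$. By Lemma 8 it is not complete. The other case follows by the flip. ∎

To treat arbitrary stabilization rules, call a rule *valid* if it always preserves the link type of the closure. Every rule in a complete set is valid.

**Lemma 9.** *A valid rule, given by a word $w\in VB_{k+l}$, acts on codes as an insertion $[T_1|\cdots|T_k]$. There is an integer $u(w)$ such that, on every two-component code, this insertion changes $\rho$ by $\nu\,u(w)$.*

*Proof.* Close the last $l$ positions of $w$. This gives $r$ closed components and $k$ strands, which induce a permutation $\pi\in S_k$.

Apply the rule to $\beta=\pi^{-1}$. The closure of $\beta$ has at most $k$ components, and that of $\beta w$ has $k+r$. Validity forces $r=0$ and $\pi=1$. So the rule is an insertion.

Next apply the rule to $\beta=1$. The closure of $w$ is a trivial link, so its virtual linking numbers vanish. That is:

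> $(*)$ For $i\ne j$, the signs of the crossings with over-passage in $T_i$ and under-passage in $T_j$ sum to zero.

Now apply the rule to a word $\beta$ whose closure has two components. Call the crossings of $\beta$ *old* and the inserted crossings *new*. The new value of $\rho$ is the sum of $\varepsilon(x)\kappa(d)$ over the pairs $(x,d)$ in which $x$ is a self-crossing and $d$ is a mixed crossing with a letter on the arc from $X$ to $x$. We split this sum into four parts.

*Both old.* These pairs contribute the old value of $\rho$.

*$x$ old and $d$ new.* Fix $x$, and group the crossings $d$ by the pair $(i,j)$ with $D\in T_i$ and $d\in T_j$. Here $i\neq j$, since $d$ is mixed. Both the ratio $\kappa(d)/\varepsilon(d)$ and the condition that $d$ has a letter on the arc depend only on $(i,j)$. By $(*)$ the contribution is zero.

*$x$ new and $d$ old.* If $X\in T_i$ and $x\in T_j$ with $i\ne j$, the old letters on the arc depend only on $(i,j)$. By $(*)$ these crossings contribute zero in total.

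If both letters lie in one $T_i$, there are two cases. When $X$ precedes $x$, the arc contains no old letter. When $x$ precedes $X$, it contains all old letters of its component, of total weight $\nu$. Let $u(w)$ be the sum of the signs of the crossings of this last kind. The contribution is $\nu\,u(w)$.

*Both new.* These pairs contribute the value of $\rho$ on the code obtained by deleting all old crossings. This is the code of $\bar\beta\,\operatorname{sh}^{n-k}(w)$, where $\bar\beta$ is obtained from $\beta$ by replacing each $\sigma_i^{\pm1}$ by $\tau_i$. The closure of $\bar\beta$ is the trivial two-component link. By validity and Lemma 6, the contribution is zero. ∎

**Proof of Theorem B(2).** To each braid $\beta\in VB_n$ with closure $H$, assign the vector $(n,e,\rho)\in\mathbb Z^3$. Conjugation and both exchange moves preserve this vector. By Lemma 9, a valid rule changes it by the fixed vector $\pm(l,e(w),u(w))$.

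If two rules and the exchange moves formed a complete set, all differences of these vectors would therefore lie in a subgroup of rank at most two. But applying $\mathsf V$, $\mathsf R^+$ and $\mathsf R^-$ to $\sigma_1\tau_1$ gives the differences
$$(1,0,0),\qquad(1,1,1),\qquad(1,-1,0),$$
which are linearly independent. ∎

**Proof of Theorem B(3).** By Lemma 9, a valid rule of width one is an insertion of a single word. Apply Lemma 7. ∎

## 6. Welded braids

**Proof of Theorem C.** Fix a sign $\varepsilon$. Let $\sim$ be the relation on virtual braids generated by the welded relations, conjugation, $\mathsf V$ and $\mathsf R^\varepsilon$. By Kamada's theorem, it suffices to derive $\mathsf R^{-\varepsilon}$.

We first derive $\mathsf E_R$ and $\mathsf L^\varepsilon$. These are versions of [Ka, Lemmas 7.3 and 7.4] that keep track of which stabilizations are used.

The welded relation gives
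$$\beta\sigma_n^{-1}\tau_{n-1}\sigma_n=\beta\sigma_{n-1}\tau_n\sigma_{n-1}^{-1}\sim(\sigma_{n-1}^{-1}\beta\sigma_{n-1})\tau_n\sim\beta .$$
So right threading holds, and by Lemma 2 so does $\mathsf E_R$.

Put $g=\sigma_{n-1}\cdots\sigma_1$ and $\delta=\sigma_ng$. In $WB_{n+1}$ we have $\sigma_i\delta=\delta\sigma_{i+1}$ and $\tau_i\delta=\delta\tau_{i+1}$ for $i<n$. Hence $\beta\delta=\delta\operatorname{sh}(\beta)$ for every $\beta\in WB_n$.

In particular $g\delta\sigma_1=\delta^2=\sigma_ng\delta$, that is, $\delta\sigma_1\delta^{-1}=g^{-1}\sigma_ng$. Therefore
$$\operatorname{sh}(\beta)\sigma_1^{\varepsilon}=\delta^{-1}\beta\delta\sigma_1^{\varepsilon}\sim\beta g^{-1}\sigma_n^{\varepsilon}g\sim(g\beta g^{-1})\sigma_n^{\varepsilon}\sim\beta .$$
So $\mathsf L^\varepsilon$ holds. Lemma 4 now gives $\mathsf R^{-\varepsilon}$.

For optimality, note that $e$ is well defined on $WB_n$. A single rule changes $(n,e)$ by a fixed vector, up to sign. The moves $\mathsf V$ and $\mathsf R^+$ change it by the independent vectors $(1,0)$ and $(1,1)$. So no single rule is complete. ∎

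## 7. Real conjugation

A *basic $L_v$-move* [KL, Definition 2] cuts a strand of a braid. It pulls the upper end to the bottom and the lower end to the top, crossing everything virtually. The two new endpoints lie on the vertical line through the cut point.

We use two results of Kauffman and Lambropoulou.

- Conjugation by $\tau_i$ is realized by basic and virtual $L_v$-moves and braid isotopy [KL, Lemma 1].
- Basic and left virtual $L_v$-moves follow from right virtual $L_v$-moves and braid isotopy [KL, Lemma 2].

**Proof of Theorem D.** By these two results we may use basic $L_v$-moves and conjugation by permutations.

A cut, as defined in Section 2, differs from a basic $L_v$-move only in that the new endpoints are placed at the far right. Since the new strands cross everything virtually, the two resulting braids are conjugate by a permutation. So we may also use cuts and their inverses.

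By (1), two cuts take $\sigma_i^{\varepsilon}\beta$ to $p\beta\sigma_{n+1}^{\varepsilon}$. Conjugating by the permutation $p$ gives
$$\beta\sigma_{n+1}^{\varepsilon}p=\beta\,p\,\sigma_i^{\varepsilon}.$$
Undoing two cuts gives $\beta\sigma_i^{\varepsilon}$. Thus $\sigma_i^{\varepsilon}\beta$ and $\beta\sigma_i^{\varepsilon}$ are related for every $\beta$, which is real conjugation. ∎

This argument is the braid form of the trace identity $\operatorname{tr}(AB)=\operatorname{tr}\big((A\otimes B)P\big)$, where $P$ swaps the tensor factors.
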